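\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calS}{\mathcal S}
\newcommand{\kbar}{{\overline k}}
\newcommand{\Fbar}{{\overline F}}
\newcommand{\Dt}{\tilde\Delta}
\newcommand{\Pt}{\tilde P}
\newcommand{\bPic}{\mathbf{Pic}}
\newcommand{\bCH}{\mathbf{CH}}
\newcommand{\PPrym}{\mathbf{PPrym}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
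\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fl}{Fl}

\title[Curve classes and a rationality criterion for conic bundles]{Curve classes on arbitrary conic bundle threefolds and a rationality criterion over nonclosed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to W$ be a smooth conic bundle threefold over a field $k$ of characteristic different from $2$. We show that the group of curve classes on $X_\kbar$, modulo classes of fibers, is the group of points of the polarized Prym scheme of the discriminant cover. No hypothesis on the base or on the discriminant is needed.

We then study rationality over $k$ when $W$ is geometrically rational and the discriminant cover is smooth and geometrically irreducible, with nonhyperelliptic base $\Delta$. We prove that $X$ is rational if it has a point, $|2K_W+\Delta|$ is empty, and the intermediate Jacobian torsor obstruction vanishes, with the exception of one explicit class of double covers of $\PP^1\times\PP^2$. In characteristic $0$, or for $W=\PP^2$, these conditions are also necessary. This extends a criterion of Frei, Ji, Sankar, Viray and Vogt, who treated plane quartics over fields with $(\Br k)[2]=0$.
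\end{abstract}

\maketitle

\section{Introduction}

Let $\pi\colon X\to W$ be a conic bundle over a field $k$ of characteristic different from $2$, with $X$ a smooth projective threefold and $W$ a smooth projective surface. The lines in the singular fibers are parametrized by a double cover $\Dt\to\Delta$ of the discriminant curve. We ask how far this cover determines the curve classes on $X$, and how far it determines whether $X$ is rational over $k$.

Frei, Ji, Sankar, Viray and Vogt \cite{FJSVV} introduced the \textsf{polarized Prym scheme}
\[
\PPrym_{\Dt/\Delta}:=\bPic_{\Dt/k}\times_{\bPic_{\Delta/k}}\bPic_{W/k},
\]
where the two maps are the norm and the restriction. They assume that $W$ is geometrically rational, that $\Delta$ is smooth and that $\Dt$ is geometrically irreducible. Under these hypotheses they show that $\CH^2X_\kbar$ surjects onto $\PPrym_{\Dt/\Delta}(\kbar)$, bijectively on each connected component \cite[Theorems 1.1 and 1.3]{FJSVV}. Our first result removes all three hypotheses and determines the kernel.

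\begin{thm}\label{thm:curves}
For every conic bundle threefold $\pi\colon X\to W$ over $k$ there is a Galois-equivariant exact sequence
\[
\CH_0W_\kbar\xrightarrow{\ \pi^*\ }\CH^2X_\kbar\longrightarrow\PPrym_{\Dt/\Delta}(\kbar)\longrightarrow0,
\]
and the kernel of $\pi^*$ is killed by $2$. If $X$ is geometrically rational, this sequence comes from an exact sequence of $k$-group schemes
\[
0\to\Z\to\bCH^2_{X/k}\to\PPrym_{\Dt/\Delta}\to0 .
\]
\end{thm}

Here $\bCH^2_{X/k}$ is the codimension $2$ Chow scheme of Benoist and Wittenberg \cite{BW}. For $W=\PP^2$ the algebraically trivial classes were described by Beauville \cite{Bea77}, whose methods we follow. Descriptions up to isogeny over other bases are due to Beltrametti \cite{Bel} and to Nagel and Saito \cite{NS}.

\subsection{Rationality over nonclosed fields}

For the rest of the introduction, assume that $W$ is geometrically rational and that $\Dt\to\Delta$ is smooth and geometrically irreducible. The kernel of the norm has two components: the Prym variety $P$ and a $P$-torsor $\Pt$. Consider the following conditions.
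\begin{enumerate}
\item[(R1)] $X(k)\neq\emptyset$.
\item[(R2)] $|2K_W+\Delta|=\emptyset$.
\item[(R3)] There are a smooth projective geometrically connected curve $\Gamma$ over $k$, an integer $i$, and an isomorphism $P\simeq\bPic^0_{\Gamma/k}$ of principally polarized abelian varieties under which $\Pt\simeq\bPic^i_{\Gamma/k}$ as torsors.
\end{enumerate}
Condition (R2) is the one in Shokurov's conjecture on complex conic bundles, whose necessity was recently proved by Cavenaghi, Katzarkov, Pomerleano and Zhang \cite{CKPZ}. Condition (R3) holds whenever the intermediate Jacobian torsor (IJT) obstruction of Hassett--Tschinkel \cite{HT} and Benoist--Wittenberg \cite{BW} vanishes.

Suppose that $W=\PP^2$ and $\Delta$ is a quartic. If $(\Br k)[2]=0$, then the IJT obstruction characterizes rationality \cite[Theorem 1.5]{FJSVV}. Over $\RR$ it does not \cite[Theorem 1.4]{FJSVV}. The counterexample is the double cover $Y=Y_{\Dt/\Delta}$ of $\PP^1\times\PP^2$, branched along a $(2,2)$ divisor, that is attached to a suitable $\Dt\to\Delta$. Later criteria over the reals and over local fields \cite{JJ,FJSVV2} also concern these double covers.

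The projection $Y\to\PP^1$ is a quadric surface fibration. Its even Clifford algebra defines a Brauer class $\alpha$ on a genus $2$ curve, and $\alpha=0$ if and only if the fibration has a section. We call $X$ \textsf{exceptional} if some birational morphism $W\to\PP^2$ embeds $\Delta$ as a quartic and identifies the generic fiber of $\pi$ with that of $Y_{\Dt/\Delta}\to\PP^2$, and if $\alpha$ is a nonzero class coming from $\Br k$. Thus $X$ is never exceptional if $\Delta$ has genus at least $4$, or if $(\Br k)[2]=0$. Our main result says that, for nonhyperelliptic $\Delta$, every counterexample to the sufficiency of (R1)--(R3) is exceptional.

\begin{thm}\label{thm:main}
Let $k$ be any field of characteristic different from $2$. Let $X\to W$ be a conic bundle over a geometrically rational surface, with smooth and geometrically irreducible discriminant cover. Assume that $\Delta_\kbar$ is nonhyperelliptic of genus at least $3$ and that $X$ is not exceptional.

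If \textup{(R1)}, \textup{(R2)} and \textup{(R3)} hold, then $X$ is $k$-rational. The converse is true if $k$ has characteristic $0$ or if $W=\PP^2$.
\end{thm}

From genus $5$ on, the only arithmetic condition is the existence of a point.

\begin{cor}\label{cor:genus5}
In Theorem~\ref{thm:main}, assume that $k$ has characteristic $0$ and that $\Delta$ has genus at least $5$. Then $X$ is $k$-rational if and only if $X_\kbar$ is rational and $X(k)\neq\emptyset$.
\end{cor}

Over the plane we obtain more precise statements.

\begin{thm}\label{thm:plane}
Let $X\to\PP^2$ be a conic bundle with smooth and geometrically irreducible discriminant cover, over any field $k$ of characteristic different from $2$.
\begin{enumerate}
\item Suppose that $\deg\Delta=4$ and that \textup{(R3)} holds. Then either $X$ is birational over $\PP^2$ to $Y_{\Dt/\Delta}$, or $X$ is birational to a smooth quadric threefold.
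\item Suppose that $\deg\Delta=5$. Then $X$ is $k$-rational if and only if $X_\kbar$ is rational.
\end{enumerate}
\end{thm}

It is asked in \cite[Section 1]{FJSVV2} whether two rational conic bundles over $\PP^2$ with the same discriminant cover can have nonisomorphic generic fibers. The construction behind Theorem~\ref{thm:plane}(1) shows that they can.

\begin{thm}\label{thm:two}
There exist two $\RR$-rational conic bundles over $\PP^2_\RR$ with the same smooth quartic discriminant and the same discriminant cover, whose generic fibers are not isomorphic.
\end{thm}

We do not decide which exceptional conic bundles are rational, and we do not treat the rationality problem for hyperelliptic or singular $\Delta$.

\subsection{Outline}
Section~\ref{sec:notation} fixes conventions and lists the results we quote. Theorem~\ref{thm:curves} is proved in Section~\ref{sec:curves}. In Section~\ref{sec:mmp} we reduce Theorem~\ref{thm:main} to plane quintics, plane quartics, and curves of bidegree $(3,3)$ on a nonsplit quadric. These cases occupy Sections~\ref{sec:quintic}, \ref{sec:quartic} and~\ref{sec:quadric}.

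In each case the Brauer class of the generic fiber is a constant twist of an explicit Clifford invariant. The key point is that this twist has index $2$. A computation in $K$-theory turns this fact into a sheaf of odd rank or odd degree on an auxiliary curve, and from that sheaf we build a birational map to a quadric or to a hermitian flag variety. The proofs are assembled in Section~\ref{sec:proofs}, and Section~\ref{sec:context} discusses the hypotheses.

\section{Notation and conventions}\label{sec:notation}

All fields have characteristic different from $2$. The Galois group of $k$ is $\operatorname{Aut}(\kbar/k)$. A Brauer class is \textsf{constant} if it comes from $\Br k$. We often write line bundles on curves additively.

A \textsf{conic bundle threefold} is a flat morphism $\pi\colon X\to W$ of smooth projective geometrically connected varieties of dimensions $3$ and $2$, with $\omega_X^{-1}$ relatively ample. By \cite[Chapitre I]{Bea77}, the discriminant $\Delta$ is a nodal curve, and the fibers over its nodes are exactly the double lines. The scheme $\Dt$ of lines in the fibers is a nodal curve with an involution $\iota$ whose quotient is $\varpi\colon\Dt\to\Delta$. The fixed points of $\iota$ are the nodes of $\Dt$. They are the points over the nodes of $\Delta$, and $\iota$ preserves each branch through them. The norm $\Nm\colon\bPic_{\Dt/k}\to\bPic_{\Delta/k}$ is given by $f\mapsto f\cdot\iota^*f$ on transition functions. When $\Delta$ is smooth we write $\varpi_*\OO_{\Dt}=\OO_\Delta\oplus\eta$.

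\subsection{Brauer classes and quadratic forms}
We put $F=k(W)$ and let $\beta\in(\Br F)[2]$ be the class of the generic fiber. It is unramified outside $\Delta$, and its residue along $\Delta$ is the cover $\Dt$. We use two facts from \cite{CTS}. If $W$ is $k$-rational, an unramified class in $(\Br F)[2]$ is constant. If a $2$-torsion class on a projective line is ramified at only one closed point, then the norm of its residue is a square (\emph{reciprocity}).

For a nondegenerate quadratic form $q$ of odd rank, let $\cl(q)$ be the Brauer class of its even Clifford algebra. It is unchanged by scaling and by adding hyperbolic planes, and in rank $3$ it is the class of the conic $q=0$. Along a divisor where the determinant vanishes simply, its residue is the discriminant of the nondegenerate part of $q$. If $N$ is the norm form of $k(\sqrt d)/k$, then $\cl(q\perp -aN)=\cl(q\perp -N)+(d,a)$.

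A form that is isotropic over an extension of odd degree is isotropic (\emph{Springer}). Two forms $q_0,q_1$ have a common nontrivial zero if $q_1+\lambda q_0$ is isotropic over the field of rational functions in $\lambda$ (\emph{Amer--Brumer}). See \cite{EKM} for these results.

\subsection{Twisted sheaves}
Let $c$ be the class of an Azumaya algebra on a scheme $T$. A \textsf{$c$-twisted sheaf} is a coherent module over that algebra, and $G_0(T,c)$ is the Grothendieck group of such modules. Ranks, degrees and dimensions of cohomology groups are computed after splitting the algebra and applying Morita equivalence. Tensor products add the twists. Twisted sheaves extend from open subsets, and $G_0(-,c)$ satisfies localization and the projective bundle formula.

Over a field, the dimensions of $c$-twisted vector spaces are the multiples of the index of $c$. The projectivization of a $2$-dimensional one is the conic with class $c$. In particular, if $c\in\Br k$ is nonzero and $2$-primary, every $c$-twisted sheaf on a projective $k$-variety has even Euler characteristic.

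\subsection{Prym varieties and intermediate Jacobians}
In (P1)--(P3), $W$ is geometrically rational and $\Dt\to\Delta$ is smooth and geometrically irreducible.
\begin{enumerate}
\item[(P1)] \cite[Section 7]{Mum} If $\Delta$ is nonhyperelliptic of genus at least $3$, then $P_\kbar$ is indecomposable as a principally polarized abelian variety. If $\Delta$ is a plane quintic and $P_\kbar$ is a Jacobian, then $h^0(\eta(1))$ is even.
\item[(P2)] \cite[Theorems 5.1 and 5.8]{FJSVV} If $X_\kbar$ is rational, then $(\bCH^2_{X/k})^0\simeq P$, compatibly with the polarizations. The component containing the lines of the singular fibers is identified with $\Pt$, the line $x\in\Dt$ going to $\iota x-x$.
\item[(P3)] \cite[Theorem 3.11]{BW} If $X$ is $k$-rational and $(\bCH^2_{X/k})^0$ is geometrically indecomposable of dimension at least $2$, then it is the Jacobian of a geometrically connected curve $\Gamma$, and every geometrically connected component of $\bCH^2_{X/k}$ is isomorphic as a torsor to some $\bPic^i_{\Gamma/k}$.
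\item[(P4)] (Torelli, \cite{Ser}) An isomorphism between the polarized Jacobians of two curves of genus at least $2$ equals $\pm f_*$ for an isomorphism $f$ of the curves. For nonhyperelliptic curves both $f$ and the sign are unique.
\end{enumerate}

\section{Curve classes and the polarized Prym scheme}\label{sec:curves}

In this section $\pi\colon X\to W$ is an arbitrary conic bundle threefold. In the three lemmas we assume $k=\kbar$. Let $p\colon S\to\Dt$ be the universal line, let $j\colon S\to X$ be the natural map, and put $X_\Delta=\pi^{-1}(\Delta)$. Sending a point to the class of the corresponding line defines a homomorphism $\lambda$ from divisors on the normalization of $\Dt$ to $\CH^2X$. It vanishes on principal divisors.

\begin{lemma}\label{lem:psi}
The formula $\Psi(Z)=\det Rp_*Lj^*\OO_Z$, for integral curves $Z\subset X$, defines a homomorphism $\Psi\colon\CH^2X\to\Pic\Dt$. It satisfies
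\[
\Psi\circ\pi^*=0,\qquad \Nm\Psi(z)=\OO(\pi_*z)|_\Delta,\qquad \Psi(\lambda(x))=\OO(\iota x-x)
\]
for all $z\in\CH^2X$ and all smooth points $x\in\Dt$.
\end{lemma}

\begin{proof}
The map $Z\mapsto[\OO_Z]$ is well defined from $\CH^2X$ to $K_0(X)$ modulo classes of points \cite[Example 15.1.5]{Ful}. Any $0$-cycle can be moved off $X_\Delta$, so $Lj^*$ kills classes of points. Hence $\Psi$ is well defined. Moving $0$-cycles on $W$ off $\Delta$ gives $\Psi\circ\pi^*=0$.

The locus where $\pi$ is not smooth has dimension at most $1$, and $S\to X_\Delta$ is an isomorphism away from it. By the moving lemma we may assume that $z$ misses this locus and meets $X_\Delta$ properly. Then $\Psi(z)=\OO(p_*(z\cdot X_\Delta))$, and the second formula is the projection formula.

The preimage in $S$ of the line $x$ consists of $p^{-1}(x)$ and one point of $p^{-1}(\iota x)$. At that point the line meets a branch of $X_\Delta$ transversally. So $\Psi(\lambda(x))=\OO(\iota x+mx)$, where $1+m=X_\Delta\cdot\lambda(x)=0$.
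\end{proof}

\begin{lemma}\label{lem:push}
The map $\pi_*\colon\CH^2X\to\Pic W$ is surjective. Its kernel is generated by $\pi^*\CH_0W$ and the classes $\lambda(x)$ for smooth points $x\in\Dt$.
\end{lemma}

\begin{proof}
Let $C\subset W$ be an integral curve. The conic $X_{k(C)}$ is either $\PP^1_{k(C)}$, by Tsen's theorem, or has rank $2$. In the second case its singular point is rational and generates $\CH_0$, because the complement consists of affine lines. In both cases $\deg\colon\CH_0(X_{k(C)})\to\Z$ is an isomorphism. This gives surjectivity.

Let $z$ be a $1$-cycle with $\pi_*z=\dv f$. The field $F$ is $C_2$, so $f$ is a reduced norm from the quaternion algebra of class $\beta$. Hence $f$ is a norm from the residue field of a closed point of $X_F$. So there is a function $g$ on a surface in $X$ with $\pi_*\dv g=\dv f$, and we may assume that $\pi_*z=0$ as a cycle. The part of $z$ dominating a curve $C$ then has degree $0$ on $X_{k(C)}$, so it is rationally trivial there. Thus $z$ is equivalent to a combination of components of fibers. Finally, points over the nodes can be moved on the normalization of $\Dt$.
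\end{proof}

\begin{lemma}\label{lem:norm}
Let $D$ range over the divisors supported on the smooth locus of $\Dt$.
\begin{enumerate}
\item Every line bundle with trivial norm has the form $\OO(\iota D-D)$.
\item If $\OO(\iota D-D)$ is trivial, then $\lambda(D)\in\pi^*\CH_0W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is essentially in \cite[Section 3]{Bea77b}. Let $r',r''$ be the points of the normalization over a node. Both are fixed by $\iota$, so a rational function $g$ satisfies
\begin{equation}\label{eq:sign}
(\iota^*g/g)(r)=(-1)^{\operatorname{ord}_rg}\qquad\text{for }r\in\{r',r''\}.
\end{equation}

(1) Let $\OO(D_0)$ have trivial norm, with $D_0$ supported on the smooth locus. Then $\varpi_*D_0=\dv h$ with $h$ a unit at the nodes. By Tsen's theorem $h=f\cdot\iota^*f$ for some $f$, and $f(r')=\pm f(r'')\neq0$ over each node. By \eqref{eq:sign} we can multiply $f$ by some $\iota^*g/g$ so that all these signs are $+$. Then $f$ is a unit at the nodes of $\Dt$. The divisor $D_0-\dv f$ has pushforward zero, so it has the form $\iota D-D$.

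(2) Write $\iota D-D=\dv f$ with $f$ a unit at the nodes. The function $f\cdot\iota^*f$ is locally constant on $\Delta$, and we rescale $f$ to make it $1$. By Hilbert's Theorem 90, $f=\iota^*g/g$. The divisor $D-\dv g$ on the normalization is then $\iota$-invariant. Since $f(r')=f(r'')$, its multiplicities at $r'$ and $r''$ have even sum by \eqref{eq:sign}. Both $\lambda(x+\iota x)$ and $2\lambda(r')$ are classes of fibers, and $\lambda(r')=\lambda(r'')$. So $\lambda(D)=\lambda(D-\dv g)$ is a combination of fibers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
By Lemma~\ref{lem:psi}, $(\Psi,\pi_*)$ maps $\CH^2X_\kbar$ to $\PPrym_{\Dt/\Delta}(\kbar)$ and kills the image of $\pi^*$. It is Galois-equivariant because $p$, $j$ and $\pi$ are defined over $k$. It is surjective by Lemmas~\ref{lem:push} and~\ref{lem:norm}(1). Its kernel is the image of $\pi^*$ by Lemmas~\ref{lem:push} and~\ref{lem:norm}(2). The formula $\pi_*(-K_X\cdot\pi^*z)=2z$ shows that $2$ kills $\ker\pi^*$.

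Let $X$ be geometrically rational. Then so is $W$, by Castelnuovo's criterion, and $\CH_0W_\kbar=\Z$. The smooth group scheme $\bCH^2_{X/k}$ represents the sheaf of $K_0$-classes of rank $0$ and trivial determinant, modulo the class of a point \cite[Theorem 3.1]{BW}. The operation $\det Rp_*Lj^*$ commutes with base change and kills the class of a point outside $X_\Delta$. So $\Psi$ is a morphism of group schemes, and so is $\pi_*$ by \cite[Proposition 3.2]{FJSVV}. Together they give a morphism to $\PPrym_{\Dt/\Delta}$.

Since $\Nm\circ\varpi^*=2$, the kernel of $\Nm$ is smooth. Let $P$ be its identity component. It remains to show that $(\bCH^2_{X/k})^0\to P$ is an isomorphism, and we may assume $k=\kbar$. This map is injective on points, because no nonzero multiple of a fiber is algebraically trivial. The map $\iota^*-1\colon\bPic^0_{\Dt/k}\to P$ is smooth and surjective, since it restricts to $-2$ on $P$. By Lemma~\ref{lem:psi}, its composite with an Abel--Jacobi map of large multidegree factors, up to translation, through $\Psi$. So $(\bCH^2_{X/k})^0\to P$ is dominant and separable, hence an isomorphism.
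\end{proof}

\section{Reduction to three bases}\label{sec:mmp}

The next proposition is a version over $k$ of a standard reduction; compare \cite[Section 8]{Pro}.

\begin{prop}\label{prop:mmp}
Let $W$ be a smooth projective geometrically rational surface with a $k$-point. Let $\Delta\subset W$ be a smooth geometrically connected curve of genus $g\geq2$ with $|2K_W+\Delta|=\emptyset$. Then there is a birational morphism $W\to W_0$ to a smooth surface that embeds $\Delta$, such that one of the following holds.
\begin{enumerate}
\item There is a conic fibration $W_0\to\PP^1$ on whose fibers $\Delta$ has degree $2$ or $3$.
\item $W_0=\PP^2$ and $\Delta$ has degree $4$ or $5$.
\item $W_0=\mathrm{R}_{k'/k}\PP^1$ for a quadratic field extension $k'/k$, and $\Delta$ has bidegree $(3,3)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $h^0(K_W+\Delta)=g\geq2$, so $h^2(2K_W+\Delta)=0$. If $2K_W+\Delta$ were nef, Riemann--Roch would give
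\[
h^0(2K_W+\Delta)\geq1+\tfrac12(2K_W+\Delta)(K_W+\Delta)\geq1.
\]
So $2K_W+\Delta$ is negative on an extremal ray of the closed cone of curves of $W$. If $\Delta$ were negative on this ray, it would span the ray and have $\Delta^2<0$. This is impossible, because then $(2K_W+\Delta)\Delta=4g-4-\Delta^2>0$. Hence the ray is $K_W$-negative. By \cite[Theorem 2.7]{Mori}, its contraction is a blow-down, or a conic fibration, or $W$ is a del Pezzo surface of Picard rank $1$.

In the first case each contracted geometric $(-1)$-curve $E$ has $\Delta\cdot E\leq1$. So $\Delta$ stays embedded. Moreover $2K_W+\Delta$ exceeds the pullback of the corresponding divisor by an effective divisor. The hypotheses persist, and we repeat.

In the second case the base is $\PP^1$, since it has genus $0$ and a point. The degree of $\Delta$ on a fiber is less than $4$, and it is at least $2$ because $g>0$.

In the third case $\Pic W=(\Pic W_\kbar)^{\operatorname{Aut}(\kbar/k)}=\Z H$, as $W$ has a point. Write $-K_W=mH$ and $\Delta\sim nH$ with $0<n<2m$. If $m=1$ then $g=1$, which is excluded. If $m=2$ we are in case (3), and if $m=3$ we are in case (2).
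\end{proof}

\begin{prop}\label{prop:trigonal}
Let $X\to W$ be a conic bundle, and let $W\to\PP^1$ be a fibration in curves of genus $0$ on which $\Delta$ has degree $3$. Then $X$ is $k$-rational.
\end{prop}

\begin{proof}
This is classical. The generic fiber of $W\to\PP^1$ has a divisor of odd degree, so it is $\PP^1_{k(t)}$. Over this line, $X$ is given by a symmetric $3\times3$ matrix of forms of degrees $(d_i+d_j)/2$. The $d_i$ have the same parity and sum $3$. If some $d_i$ is negative, a diagonal entry vanishes and there is a section. Otherwise all $d_i$ equal $1$, and $X_{k(t)}$ is a divisor of bidegree $(1,2)$ in $\PP^1\times\PP^2$, which projects birationally onto $\PP^2$. In both cases $X_{k(t)}$ is $k(t)$-rational.
\end{proof}

In Sections~\ref{sec:quintic}--\ref{sec:quadric} we replace $W$ by $W_0$. There $X$ denotes a smooth projective threefold over $W$ whose generic fiber is a conic. Its class $\beta$ is ramified exactly along the smooth curve $\Delta$, with residue a geometrically irreducible \'etale cover $\Dt$.

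\section{Constant twists and plane quintics}\label{sec:quintic}

\subsection{Detecting index two}
We use the standard idea of reading the index of a Brauer class from a Grothendieck group. The rank $2$ sheaves in the next lemma are twisted analogues of the abstract spinor bundles of \cite{Kuz25}.

\begin{lemma}\label{lem:delta}
Let $T\to W$ be a conic bundle whose class $\beta_T$ is nonzero over $\kbar(W)$, and let $c\in\Br k$. Let $\delta\colon G_0(T,c)\to\Z$ be the degree on the geometric generic fiber. Then $\delta$ takes only even values. If $\beta_T+c$ has index at most $2$, then $\delta$ takes the value $2$.
\end{lemma}

\begin{proof}
Over $\kbar$ the twist disappears, and line bundles on a nonsplit conic have even degree. The line bundle of degree $1$ on the generic fiber is $\beta_T$-twisted. Tensor it with a $2$-dimensional $(\beta_T+c)$-twisted vector space, and extend the result to $T$.
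\end{proof}

Let $Q=\{q=0\}$ be a smooth quadric threefold over a field $F$. Its spinor bundle $\calS$ has rank $2$ and is $\cl(q)$-twisted.

\begin{lemma}\label{lem:s}
There is a homomorphism $s\colon G_0(Q_\Fbar)\to\Z/4$ that kills all $\OO(n)$ and satisfies
\[
s(\calG)=\deg\calG+2\chi(\calG)
\]
whenever $\calG$ has support of dimension at most $1$. Here $\deg\calG$ is the degree of the associated $1$-cycle. Moreover:
\begin{enumerate}
\item if $c\in\Br F$ and $\cl(q)+c$ has index at most $2$, then $s$ takes the value $2$ on $G_0(Q,c)$;
\item if $\cl(q)\neq0$, then $s$ takes only even values on $G_0(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G_0(Q_\Fbar)$ has a basis $1,h,l,pt$, where $h$ is the class of a hyperplane section and $l$ is the class of $\OO(-1)$ on a line. The $\OO(n)$ span the same subgroup as $1$, $h$, $h^2=2l+pt$ and $h^3=2pt$. The quotient is $\Z/4$, with $l\mapsto1$ and $pt\mapsto2$. This defines $s$, and the formula follows from $[\calG]=(\deg\calG)\,l+\chi(\calG)\,pt$.

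The bundle $\calS$ is an extension of the ideal of a line by $\OO(-1)$, so $s(\calS)=1$. For (1), tensor $\calS$ with a $2$-dimensional twisted vector space. For (2), by \cite{Swan} the group $G_0(Q)$ is generated by the $\OO(n)$ and the bundles $\calS\otimes V$, with $V$ a $\cl(q)$-twisted vector space.
\end{proof}

We will also need a way to recognize constant classes.

\begin{lemma}\label{lem:constant}
Let $R\to C$ be a smooth family of conics over a smooth projective geometrically connected curve. Suppose that $\Pic R_\kbar$ has a Galois-invariant class of odd degree on the fibers. Then the class of $R$ in $\Br C$ comes from a $2$-primary element of $\Br k$.
\end{lemma}

\begin{proof}
After multiplying by a power of the characteristic exponent, which is odd, the invariant class is defined over the separable closure. So it is the class of a $c_0$-twisted line bundle for some $c_0\in\Br k$. Twisting by a power of $\omega_{R/C}$, we make its degree on the fibers $1$. Its direct image is a $c_0$-twisted bundle of rank $2$ with projectivization $R$. So the class of $R$ is the image of $c_0$. Since that class is $2$-torsion, it is also the image of the $2$-primary part of $c_0$.
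\end{proof}

\subsection{Plane quintics}
Over an algebraically closed field the next result goes back to Panin \cite{Pan80}.

\begin{prop}\label{prop:quintic}
If $W=\PP^2$, $\deg\Delta=5$ and $P_\kbar$ is a Jacobian, then $X$ is $k$-rational.
\end{prop}

\begin{proof}
\emph{Step 1: a net of quadrics.} By (P1), the theta characteristic $\theta=\eta(1)$ is even. Suppose $h^0(\theta)\geq2$. A divisor in $|\theta|$ then fails to impose independent conditions on conics, so four of its points are collinear. This gives $\eta=\OO(p'-p)$ over $\kbar$, which is impossible since $\eta$ has order $2$ and $\Delta$ is not hyperelliptic. So $h^0(\theta)=0$.

By \cite[Proposition 4.2]{Bea00}, $\theta$ is the cokernel of a symmetric matrix $\OO(-2)^5\to\OO(-1)^5$ defined over $k$. This is a net of quadrics $q_w$ in $\PP^4$, for $w\in\PP^2$, with discriminant $\Delta$. Since $\Delta$ is smooth, the base locus $\Gamma$ is a smooth curve of degree $8$ and genus $5$. Let $q$ be the generic member.

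The principal cofactors restrict on $\Delta$ to squares of sections of $\theta(1)=\eta(2)$. So the residue of $\cl(q)$ is a double cover with line bundle $\eta$, and the residue of $\beta-\cl(q)$ along $\Delta$ is a constant $d\in k^\times/k^{\times2}$. By reciprocity on the generic line, $d^5$ is a square. Hence $\beta=\cl(q)+c$ with $c\in(\Br k)[2]$.

\emph{Step 2: $c=0$, and $\Gamma$ has a point of odd degree.} Let $T\subset\PP^2\times\PP^4$ be the total space of the net. It contains $\PP^2\times\Gamma$. The complement is a $\PP^1$-bundle over $\PP^4\smallsetminus\Gamma$, whose tautological bundle comes from $\PP^2$. So $G_0(T,c)$ is generated by line bundles tensored with $c$-twisted vector spaces, and by the sheaves $\OO(n)\boxtimes\calG$ with $\calG$ a $c$-twisted sheaf on $\Gamma$.

On the generic quadric, $s$ vanishes on generators of the first kind. On those of the second kind it equals $8\rk\calG+2\chi(\calG)$. Since $\beta$ has index $2$, Lemma~\ref{lem:s}(1) gives a $\calG$ with $\chi(\calG)$ odd. Therefore $c=0$. By Riemann--Roch $\det\calG$ has odd degree, so $\Gamma$ has a closed point of odd degree.

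\emph{Step 3: the birational map.} Choose a basis $q_0,q',q''$ of the net. The quadric $Q_0=\{q_0=0\}$ has rank at least $4$ and contains $\Gamma$ in its smooth locus. By Springer's theorem it has a smooth $k$-point, so it is rational.

Put $q_1=q'+tq''$ and $S=\{q_0=q_1=0\}\subset\PP^4_{k(t)}$. The function field of $S$ is $k(Q_0)$. The projection of $\Delta$ from the point $q_0$ has degree $4$ or $5$, so it is separable, because $\Delta$ has positive genus and the characteristic is not $2$. Thus the pencil $q_1+\lambda q_0$ meets $\Delta$ transversally, and $S$ is a smooth surface. Since $S$ contains $\Gamma_{k(t)}$, the theorems of Springer and Amer--Brumer give a point $x\in S(k(t))$.

We have $F=k(t,\lambda)$ and $q=q_1+\lambda q_0$. The lines through $x$ on $\{q=0\}$ form the conic of the induced form on $x^\perp/x$. Its class is $\cl(q)=\beta$, so this conic is $X_F$. The tangent hyperplanes of $Q_0$ and $\{q=0\}$ at $x$ are distinct. So the generic such line is not tangent to $Q_0$ at $x$, and it meets $Q_0$ in exactly one more point $x'\in S$. Conversely $x'$ determines the line, and it determines $\lambda$ as the unique member of the pencil containing the line. Hence $k(X)\simeq k(t)(S)=k(Q_0)$.
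\end{proof}

\section{Plane quartics}\label{sec:quartic}

Let $U=k^3$, let $W=\PP(U)$, and let $\Delta$ be a quartic. By \cite[Theorem 4.5 and Proposition 6.1]{FJSVV}, there is a form $b(t,w)$ of bidegree $(2,2)$ on $k^2\times U$ such that
\[
Y=Y_{\Dt/\Delta}\colon\quad z^2=b(t,w)
\]
is a smooth conic bundle over $W$ with discriminant cover $\Dt\to\Delta$. Its class $\beta_Y$ is that of the Clifford algebra of the binary form $b(\cdot,w)$. We have
\[
\beta=\beta_Y+c,\qquad c\in(\Br k)[2].
\]

The projection $\pi_1\colon Y\to\PP^1$ is a quadric surface fibration. Its discriminant curve $\Gamma\colon y^2=-\det b(t,\cdot)$ is smooth of genus $2$, and $P\simeq\bPic^0_{\Gamma/k}$. The even Clifford algebra of $\pi_1$ is the $\OO_{\PP^1}$-algebra $\calC$ generated by $U\otimes\OO(-1)$, with relations $w^2=b(t,w)$. Its center is $\OO_\Gamma$, where $y$ is locally the product of an orthogonal basis of $U$. Over $\Gamma$ it is an Azumaya algebra of degree $2$. Its class $\alpha\in\Br\Gamma$ is also the class of the family of conics $R\to\Gamma$ that parametrizes lines in the fibers of $\pi_1$, and $\alpha=0$ if and only if $\pi_1$ has a section. See \cite{ABB} for these standard facts.

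\begin{lemma}\label{lem:alpha}
If \textup{(R3)} holds, then $\alpha$ comes from a $2$-primary class $c_0\in\Br k$.
\end{lemma}

\begin{proof}
By (P4), the curve in (R3) is $\Gamma$. So $\Pt$ is isomorphic to $\bPic^0_{\Gamma/k}$ or $\bPic^1_{\Gamma/k}$. Let $\gamma_0$ be the algebraic class of a line in a singular fiber of $Y\to W$, and let $\gamma_1$ be that of a line in a fiber of $\pi_1$. Their torsors are $\Pt$ and $\bPic^1_{\Gamma/k}$ \cite[Theorems 4.5 and 6.4]{FJSVV}. So the torsor of $\gamma_0$ or of $\gamma_0+\gamma_1$ has a point. This is a Galois-invariant class in $\CH^2Y_\kbar$ of degree $1$ over $\PP^1$. The lines of one ruling sweep out a fiber of $\pi_1$ once. So the universal line transforms this class into an invariant class in $\Pic R_\kbar$ of degree $1$ on the fibers. Apply Lemma~\ref{lem:constant}.
\end{proof}

\subsection{Conic bundles from quadrics in $\PP^4$}
Over $\C$, conic bundles of the following kind also arise from extensions of line bundles on $\Gamma$; compare \cite{Bol}.

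\begin{lemma}\label{lem:gram}
Let $(V,q)$ be a quadratic space of dimension $5$ and determinant $1$. Let $\varphi\colon k^2\otimes U\to V$ be a linear map with $q(\varphi(t\otimes w))=b(t,w)$. Then
\[
X_\varphi=\{(w,x)\in\PP(U)\times\PP(V):\ q(x)=0,\ x\perp\varphi(k^2\otimes w)\}
\]
is a conic bundle over $\PP(U)$ with discriminant cover $\Dt\to\Delta$ and class $\beta_Y+\cl(q)$. Its projection to the quadric $\{q=0\}$ is birational.
\end{lemma}

\begin{proof}
A zero of $\varphi(t\otimes w)$ on $\PP^1\times\PP^2$ would be a singular point of $\{b=0\}$. So the planes $\varphi(k^2\otimes w)$ form a subbundle of $V\otimes\OO$. The form $q_w$ on the orthogonal complement has the same discriminant divisor $\Delta$ as $b(\cdot,w)$. Hence $X_\varphi$ is a smooth conic bundle.

Generically $q=b(\cdot,w)\perp q_w$. Since $\det q=1$, the Clifford algebra of $q$ is $A\times A$, where $A$ has degree $4$ and class $\cl(q)$. Inside $A_F$, the Clifford algebra of $b(\cdot,w)$ and the even Clifford algebra of $q_w$ are commuting quaternion algebras. So $\cl(q)=\beta_Y+\cl(q_w)$.

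The fiber of $X_\varphi$ over a point $x$ of the quadric is cut out in $\PP(U)$ by two linear equations. So it is a nonempty linear space. By dimension, the generic fiber is a reduced point.
\end{proof}

\subsection{Nontrivial constant twists}

\begin{prop}\label{prop:quartic}
Suppose that \textup{(R3)} holds and that $c\neq0$. Then $X$ is birational over $\PP^2$ to some $X_\varphi$ with $\cl(q)=c$. In particular, $X$ is birational to a smooth quadric threefold.
\end{prop}

\begin{proof}
\emph{Step 1: there is a $c$-twisted $\calC$-module $M$, locally free of rank $2$ on $\Gamma$, with $\chi(M)=0$.}

For a $\calC$-module $M$, let $\Phi(M)$ be the cokernel of $z-w$ acting on the pullback of $M$ to the $\PP^3$-bundle containing $Y$. It is a sheaf on $Y$. By \cite[Theorem 4.2]{Kuz08} and, over any field, \cite[Theorem 2.2.1]{ABB}, the derived category of $Y$ has a semiorthogonal decomposition into the image of $\Phi$ and two twists of $\pi_1^*D^b(\PP^1)$ by line bundles. The functors involved are given by kernels over $k$, so the same holds after twisting by $c$. Thus $G_0(Y,c)$ is generated by the $\Phi(M)$ and by line bundle twists of the $\pi_1^*\calG$, where $M$ and $\calG$ are $c$-twisted.

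Since $c\neq0$, such a sheaf $\calG$ on $\PP^1$ has even rank and even Euler characteristic, hence even degree. So $\delta\equiv0\pmod4$ on the twists of $\pi_1^*\calG$. Suppose that $M$ has rank $2r$ on $\Gamma$. On the generic conic $Y_w$, the sheaf $\Phi(M)$ has rank $2r$, and its direct image on $\PP^1$ is $M$. So
\[
\delta(M):=\delta(\Phi(M))=\chi(M)-2r .
\]
By Lemma~\ref{lem:delta}, some $c$-twisted $M$ has $\delta(M)\equiv2\pmod4$.

By Lemma~\ref{lem:alpha} there is a $c_0$-twisted $\calC$-module $M_0$ that is locally free of rank $2$ on $\Gamma$. By Morita equivalence $M=M_0\otimes\calF$, with $\calF$ a $(c-c_0)$-twisted sheaf of rank $r$ on $\Gamma$. Riemann--Roch gives
\begin{equation}\label{eq:parity}
\delta(M)=r\,\delta(M_0)+2\deg\calF\equiv2\pmod4 .
\end{equation}
As $\delta(M_0)$ is even, $r$ and $\deg\calF$ are not both even. If $r$ is odd, the $2$-primary class $c-c_0$ vanishes in $\Br\Gamma$. If $r$ is even, then $\chi(\calF)=\deg\calF-r$ is odd, so $c=c_0$. In both cases we may take $c_0=c$, so that $\calF$ is an ordinary sheaf.

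Now \eqref{eq:parity} shows that $\delta(M_0)\equiv2\pmod4$ or that $\deg\calF$ is odd. Hence one of $M_0$ and $M_0\otimes\det\calF$ has $\chi\equiv0\pmod 4$. Twisting it by a suitable $\OO_{\PP^1}(n)$ gives $\chi=0$.

\emph{Step 2: the map $\varphi$.} View this module $M$ as a twisted bundle of rank $4$ on $\PP^1$. All the numbers $h^0(M(n))$ are even. So $M_\kbar\simeq\OO(m-1)^2\oplus\OO(-m-1)^2$ for some $m\geq0$. If $m\geq1$, the action $U\otimes M\to M(1)$ preserves the first summand. This is impossible, because the rank on $\PP^1$ of a $\calC_\kbar$-module is divisible by $4$.

Hence $M=N\otimes\OO(-1)$, where $N$ is a $c$-twisted vector space of dimension $4$. The algebra $A=\End N$ is central simple over $k$, of degree $4$ and class $c$. The action of $\calC$ is a linear map $\varphi\colon k^2\otimes U\to A$ with $\varphi(t\otimes w)^2=b(t,w)$.

\emph{Step 3: a symplectic involution.} Work over $\kbar$, and fix $t\in\PP^1$. Let $B_t$ be the space of bilinear forms on $N$ for which all $\varphi(t\otimes w)$ are self-adjoint. We claim that the alternating forms in $B_t$ make up a line, spanned by a nondegenerate form.

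The fiber $\calC_t$ is a $2\times2$ matrix algebra over $Z_t=\kbar[y]/(y^2+\det b(t,\cdot))$. Its anti-automorphism fixing $U$ sends $y$ to $-y$ and makes $N^\vee$ a $\calC_t$-module. Both $N$ and $N^\vee$ are free of rank $2$ over $Z_t$. So $B_t=\Hom_{\calC_t}(N,N^\vee)$ is free of rank $1$ over $Z_t$, and its generators are nondegenerate. Transposition acts on $B_t$ and anticommutes with $y$.

If $y$ is invertible, it exchanges the symmetric and alternating parts of $B_t$, and the claim follows. Suppose that $y^2=0$. Choose a generator $\omega$ that is symmetric or alternating. Then $y\omega$ has the opposite symmetry, and it is a nondegenerate form on the plane $N/yN$. Since $b(t,\cdot)$ has rank $2$, this plane carries two anticommuting invertible self-adjoint operators. For an alternating form on a plane, only scalars are self-adjoint. So $y\omega$ is symmetric and $\omega$ is alternating, which proves the claim.

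The lines of the claim define a morphism from $\PP^1$ to the complement of the Pfaffian quadric in $\PP(\bigwedge^2N^\vee)$. This complement is affine, so the morphism is constant. Thus $A_\kbar$ has a unique symplectic involution $\tau$ fixing the image of $\varphi$. It is given by the solution of a linear system defined over $k$, so it descends to $A$.

\emph{Step 4: conclusion.} Let $V\subset A$ be the space of $\tau$-symmetric elements of reduced trace $0$. It has dimension $5$, and $q(x)=x^2$ is a nondegenerate $k$-valued quadratic form on it \cite[\S15.C]{KMRT}. The Clifford algebra of $q$ maps onto $A$, so $\det q=1$ and $\cl(q)=c$. For general $(t,w)$, the element $\varphi(t\otimes w)$ anticommutes with an invertible element $\varphi(t\otimes w')$, so it has trace $0$. Hence $\varphi$ takes values in $V$. By Lemma~\ref{lem:gram}, $X_\varphi$ has class $\beta_Y+c=\beta$.
\end{proof}

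\section{Curves of bidegree $(3,3)$ on a nonsplit quadric}\label{sec:quadric}

Let $k'=k(\sqrt d)$ be a quadratic field extension, with conjugation $\sigma$. Let $W=\mathrm R_{k'/k}\PP^1$, with coordinates $(v,v^\sigma)$ over $k'$, and let $\Delta$ have bidegree $(3,3)$. This section proves the following.

\begin{prop}\label{prop:quadric}
If \textup{(R1)} and \textup{(R3)} hold, then $X$ is $k$-rational.
\end{prop}

\subsection{A plane quartic}
We first put the classical correspondence between double covers of genus $4$ curves and plane quartics into the form we need. See \cite{BS} for its history and for a treatment over nonclosed fields.

\begin{lemma}\label{lem:model}
There is a hermitian $2\times2$ matrix $h(y)$ of quadratic forms on $\PP^2$ with the following properties. Put $b=\sum h_{ij}(y)v_iv_j^\sigma$ and $Z=\{b=0\}\subset W\times\PP^2$.
\begin{enumerate}
\item $Z\to W$ is a conic bundle whose discriminant cover is a quadratic twist of $\Dt\to\Delta$.
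\item The curve $C=\{\det h=0\}$ is a smooth quartic. There are a globally generated line bundle $L$ of degree $4$ on $C_{k'}$ and isomorphisms $L\otimes L^\sigma\simeq\OO_C(2)$ and $\ell\colon k'^2\to H^0(L)$ such that $b|_C=\ell(v)\ell^\sigma(v^\sigma)$.
\item The projection $(v,y)\colon Z_{k'}\to\PP^1\times\PP^2$ is the blow-up of a copy of $C_{k'}$. Its exceptional divisor is $\{y\in C,\ \ell(v)=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $H^0(\eta(1,0))=0$ over $\kbar$. The square of a nonzero section lies in $H^0(\OO_\Delta(2,0))=H^0(\OO_W(2,0))$. So its divisor is the sum of two fibers of the triple cover $v\colon\Delta\to\PP^1$. Distinct fibers are disjoint and of odd degree, so the two fibers coincide. Then $\eta$ is trivial, a contradiction. By Riemann--Roch, $\eta(1,0)$ has no cohomology, and the same holds for $\eta(0,1)$.

The Beilinson resolution of $\calF=\eta(1,1)$ is therefore
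\[
0\to\OO_W(-1,-1)^3\to\OO_W^3\to\calF\to0,
\]
and it is defined over $k$. We symmetrize it as in \cite{Bea00}. An isomorphism $\calF\simeq\mathcal Ext^1(\calF,\OO_W(-1,-1))$ lifts uniquely to an isomorphism of the resolution with its dual. Since $\calF$ is simple, the lift equals its transpose up to sign. So the matrix can be taken symmetric or skew, and a skew $3\times3$ matrix has determinant $0$. The symmetric matrix is the form $b$. Its principal cofactors are squares of sections of $\calF$, so the discriminant cover of $Z$ has line bundle $\eta$. This proves (1).

The matrix $h(y)$ never vanishes, since otherwise $Z_\kbar\to W_\kbar$ would have a section. So $Z\to\PP^2$ is a conic bundle with smooth total space and reduced fibers. Hence its discriminant $C$ is smooth. On $C$ the matrix $h$ has rank $1$. Let $L$ be the quotient of $\OO_C^2$ by its left kernel, so that $h$ induces $L\otimes L^\sigma\simeq\OO_C(2)$. The adjugate of $h$ gives a resolution $0\to\OO_{\PP^2}(-2)^2\to\OO_{\PP^2}^2\to L\to0$, and (2) follows. Part (3) holds because $b$ is linear in $v^\sigma$.
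\end{proof}

Write $K=\OO_C(1)$ for the canonical class, and $\beta_Z$ for the class of $Z\to W$. For $a\in k^\times$, consider the quadric threefold over $F$
\[
T_a\colon\quad b(y)=a\,uu^\sigma ,
\]
and write $\cl(T_a)$ for its Clifford invariant. Over $k'(W)$ it equals $\beta_Z$. Its residue along $\Delta$ is that of $\beta_Z$ multiplied by $d$.

Let $R_a\to C$ be the smooth family of conics parametrizing the isotropic lines of the hermitian form $\ell\ell^\sigma-auu^\sigma$ on $L\oplus K$. It has a fiber coordinate $\rho=u/\ell$, with values in $K-L$, satisfying $a\rho\rho^\sigma=1$. The sections $R_0=\{\rho=0\}$ and $R_\infty=\{\rho=\infty\}$ are defined over $k'$ and are conjugate. Their difference $R_0-R_\infty$ is linearly equivalent to the pullback of $K-L$.

\begin{lemma}\label{lem:twist}
If \textup{(R3)} holds, then $\beta=\cl(T_a)$ for some $a\in k^\times$, and the class of $R_a$ comes from a $2$-primary element of $\Br k$.
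\end{lemma}

\begin{proof}
The residue of $\beta-\beta_Z$ along $\Delta$ is a constant $d'$. Reciprocity on the generic fiber of a ruling of $W_{k'}$ shows that $d'^3$ is a square in $k'$. So $d'\in\{1,d\}$.

Intersecting with the exceptional divisor of Lemma~\ref{lem:model}(3) and projecting to $C$ gives a map $\nu\colon\CH^2Z_\kbar\to\Pic C_\kbar$. By (P2) and the blow-up formula \cite[Proposition 3.10]{BW}, it identifies $P_\kbar$ with the polarized Jacobian of $C_\kbar$. Let $\nu^\sigma$ be the conjugate map. For a line $x\in\Dt(\kbar)$ of $Z$ we have
\[
\nu(x)+\nu(\iota x)=L,\qquad \nu(x)+\nu^\sigma(x)=K .
\]
The first equality holds because $x+\iota x$ is a fiber. The second holds because the two exceptional divisors add up to the preimage of $C$, and $x$ maps to a line in $\PP^2$. In particular, $\nu$ identifies $\Pt(\kbar)$ with $\Pic^2C_\kbar$, by $\iota x-x\mapsto\nu(x)$.

This identification is equivariant for automorphisms of $\kbar$ that fix $k'$. Let $g$ be an automorphism that restricts to $\sigma$. On the cover of $Z$ we have $\nu(gx)=g\nu^\sigma(x)=K-g\nu(x)$. On the cover of $X$, the element $g$ acts as it does on the cover of $Z$ if $d'=1$, and as $\iota g$ if $d'=d$. Differences of the points $\iota x-x$ generate $P(\kbar)$. So $g$ acts on $\Pt(\kbar)=\Pic^2C_\kbar$ by
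\begin{equation}\label{eq:action}
m\mapsto K-gm\quad\text{if }d'=1,\qquad\quad m\mapsto gm+L-K\quad\text{if }d'=d .
\end{equation}

If $d'=1$, then $P$ is the quadratic twist by $k'/k$ of the Jacobian of the nonhyperelliptic curve $C$. By the uniqueness of the sign in (P4), it is not the Jacobian of a curve over $k$. This contradicts (R3), so $d'=d$.

By (P4) again, (R3) gives an equivariant isomorphism of torsors from some $\Pic^nC_\kbar$ to $\Pt(\kbar)$. It is translation by a class $\zeta$. By \eqref{eq:action}, $g\zeta=\zeta$ if $g$ fixes $k'$, and $g\zeta=\zeta+K-L$ otherwise. So the divisor class $R_0+\zeta$ on $(R_a)_\kbar$ is Galois-invariant for every $a$, and Lemma~\ref{lem:constant} applies.

Since $d'=d$ and $W$ is rational, $\beta=\cl(T_1)+c$ with $c\in(\Br k)[2]$. Over $k'$ this reads $\beta=\beta_Z+c$. By Lemma~\ref{lem:model}(3), $G_0(Z_{k'},c)$ is generated by sheaves supported on the exceptional divisor and by line bundles tensored with $c$-twisted vector spaces. The exceptional divisor has degree $4$ on the fibers of $Z\to W$, and line bundles have even degree. So if $c_{k'}\neq0$, then $\delta\equiv0\pmod4$ on all generators, contradicting Lemma~\ref{lem:delta}. Hence $c_{k'}=0$. Thus $c=(d,a)$ for some $a$, and $\beta=\cl(T_a)$.
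\end{proof}

From now on we assume (R3), fix this $a$, and write $T=T_a$ and $R=R_a$. Let $D\in|L|$ be the divisor of $\ell(v)$, where $(v,v^\sigma)$ is the generic point of $W$. The morphism $C\to\PP^1$ given by $L$ has degree $4$, so it is separable. Over $\Fbar$ we can therefore write $D=p_1+\dots+p_4$ with distinct points $p_j$. None of them is defined over $\kbar$, and $D$ is disjoint from $D^\sigma$.

A section of $R$ is a rational section $\rho$ of $K-L$ over $k'$ with $a\rho\rho^\sigma=1$. Its divisor is $B^\sigma-B$, with $B$ effective and disjoint from $B^\sigma$. It defines an $F$-morphism
\begin{equation}\label{eq:f}
f\colon C_F\to T,\qquad y\mapsto\bigl(y:\rho\,\ell(v):\rho^\sigma\ell^\sigma(v^\sigma)\bigr),\qquad f^*\OO(1)=K+B+B^\sigma .
\end{equation}
As sections of $f^*\OO(1)$, the coordinates $y$ have common divisor $B+B^\sigma$. The coordinates $u$ and $u^\sigma$ have divisors $D+2B^\sigma$ and $D^\sigma+2B$.

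\subsection{A line bundle of degree one}

\begin{lemma}\label{lem:odd}
There are a section of $R$ and a line bundle $A$ on $C$, both defined over $k$, such that $\xi:=B^\sigma+A$ has degree $1$.
\end{lemma}

\begin{proof}
Call a class \emph{induced} if it is a direct image from the base change to $k'$. Since $\beta\neq0$ over $k'(W)$, Lemma~\ref{lem:s}(2) shows that $s$ is even on $G_0(T_{k'(W)})$. Taking the direct image doubles $s$, so $s$ kills induced classes. The locus $\{y=0\}\subset T$ is a point with residue field $k'(W)$. So $s$ is defined on $G_0(T^\circ)$, where $T^\circ=T\smallsetminus\{y=0\}$. By Lemma~\ref{lem:s}(1), it takes the value $2$ there.

We first show that $s$ is nonzero on some sheaf supported on $\Sigma=\{y\in C\}\subset T^\circ$. Let $T'\to\PP^2$ be the flat family of isotropic lines $[v:u]$ of the hermitian form $h(y)\perp\langle-a\rangle$ on $\OO^2\oplus\OO(1)$. An open subset of $T'$ maps to $W$ with generic fiber $T^\circ$. So $G_0(T')\to G_0(T^\circ)$ is surjective.

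Over a scheme point $z\notin C$, the fiber $T'_z$ is a form of the flag variety in $\PP^2\times\PP^2$, split by $k'$. The Grothendieck group of the split flag variety has the basis
\[
\OO,\quad\OO(-1,-1),\quad\OO(-1,0),\ \OO(0,-1),\quad\OO(1,-1),\ \OO(-1,1),
\]
which $\sigma$ permutes. The Grothendieck group of a twisted flag variety is torsion free \cite{Pan94}, so $G_0(T'_z)$ embeds in the $\sigma$-invariants. Hence it is generated by $\OO$, $\OO(-1,-1)$ and induced classes. By noetherian induction, $G_0(T')$ is generated by
\begin{itemize}
\item classes pulled back from $\PP^2$, and their twists by $\OO(-1,-1)$;
\item induced classes;
\item classes supported over $C$.
\end{itemize}
Classes of the first kind restrict on $T^\circ$ to combinations of the $\OO(n)$. So $s$ kills the first two kinds, and it is nonzero on $G_0(\Sigma)$.

The part of $\Sigma$ over $D\sqcup D^\sigma$ is a scheme over $k'$, so sheaves on it are induced. The coordinate $\rho=u/\ell(v)$ identifies the rest of $\Sigma$ with an open subset of $R_F$ disjoint from $R_0\cup R_\infty$. Also $G_0(R)\to G_0(R_F)$ is surjective, because $F/k$ is purely transcendental. So $s$ induces a nonzero map on $G_0(R)$.

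The group $G_0(R)$ is generated by the structure sheaves of $R$, of the fibers of $R\to C$, of $R_0+R_\infty$, of closed points, and of a section if one exists. The first two come from $\PP^2$ and the third misses the open subset, so $s$ kills them. A closed point of degree $m$ has $s=2m$. By \eqref{eq:f}, a section has
\[
s=s(f_*\OO_C)=4+2\deg B+2\chi(\OO_C)=2\deg B .
\]
Hence $R$ has a closed point of odd degree, or a section with $\deg B$ odd.

In the first case the constant $2$-primary class of $R$ vanishes, so $R$ has a section. Moreover $C$ has line bundles of every degree, so we can choose $A$. In the second case, $K$ and $B+B^\sigma$ give line bundles on $C$ of every even degree, and again we can choose $A$.
\end{proof}

Fix such a section and such an $A$. Put $\Lambda=K+B+B^\sigma+2A$, a line bundle of degree $6$ on $C$. Over $k'$ we have
\[
\Lambda=K+\xi+\xi^\sigma,\qquad L=K+\xi^\sigma-\xi .
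\]
The class $\xi$ is not effective. Indeed, if $\xi=\OO(p)$, then $L=K+p^\sigma-p$ either has three sections or has the base point $p^\sigma$. It follows that $K+\xi$ and $K+\xi^\sigma$ are globally generated, each with three sections.

\subsection{A hermitian flag variety}
We now use the technique of rank $2$ extensions, as in \cite{GL}. We need the following observation.
\begin{itemize}
\item[$(*)$] A rank $2$ bundle on $C$ with determinant $L$ and $h^0\geq3$ has a line subbundle with $h^0\geq2$, hence of degree at least $3$.
\end{itemize}
Indeed, for a $3$-dimensional space $V$ of sections, the map $\bigwedge^2V\to H^0(L)$ has a nonzero kernel, and every element of $\bigwedge^2V$ is decomposable.

\begin{lemma}\label{lem:mult}
The multiplication map $H^0(K+\xi)\otimes H^0(K+\xi^\sigma)\to H^0(K+\Lambda)$ is surjective. Its kernel is spanned by a hermitian tensor $\psi$ of rank at least $2$.
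\end{lemma}

\begin{proof}
Work over $\kbar$. Let $e\in H^0(K+\Lambda)^\vee=H^1(-\Lambda)$ annihilate the image. It defines an extension of $K+\xi^\sigma$ by $-\xi$ whose connecting map vanishes. The middle term has determinant $L$ and three sections. By $(*)$ it has a line subbundle $A'$ with $h^0(A')\geq2$, and $A'$ maps nontrivially to $K+\xi^\sigma$.

If $h^0(A')=2$, then $L-A'$ is effective. Since $L$ is generated by its two sections, $A'=L$. Then $\xi=K+\xi^\sigma-L$ is effective, a contradiction. So $h^0(A')=3$. Since $K+\xi^\sigma$ is globally generated, $A'=K+\xi^\sigma$. The extension splits, and $e=0$.

The source has dimension $9$ and the target has dimension $8$. So the kernel is a line stable under conjugation. It contains no tensor of rank $1$, because $C$ is geometrically integral.
\end{proof}

A class $e\in H^1(-\Lambda)$ defines a pairing between $H^0(K+\xi)$ and $H^0(K+\xi^\sigma)$. Let $\Fl\subset\PP(H^1(C,-\Lambda))$ be the locus where this pairing has rank $1$. By Lemma~\ref{lem:mult}, $\Fl$ is the hypersurface $\{\psi=0\}$ in $\mathrm R_{k'/k}\PP^2$. It is a geometrically integral threefold over $k$.

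Let $\calS$ be the spinor bundle of $T$, and put $E=f^*\calS^\vee\otimes A$. This is a $\beta$-twisted bundle of rank $2$ on $C_F$, with determinant $\Lambda$.

\begin{lemma}\label{lem:E}
Over $\Fbar$ the following hold.
\begin{enumerate}
\item $E$ is stable.
\item $h^0(E(-\xi))=2$, and the wedge product of a basis has divisor $D$. The same holds with $\xi^\sigma$ and $D^\sigma$.
\item $h^0(E)=2$, and a general section of $E$ vanishes nowhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $T_\Fbar$ with the Lagrangian Grassmannian of $H\oplus H^\vee$, where $\dim H=2$, so that $\calS^\vee$ is a quotient of $(H\oplus H^\vee)\otimes\OO$. We can do this so that $u$ and $u^\sigma$ are the Pl\"ucker coordinates of $H$ and $H^\vee$, and $y$ is a symmetric $2\times2$ matrix with determinant proportional to $b(y)$. Where $u^\sigma\neq0$, the space $H^\vee$ trivializes $\calS^\vee$, and the map $H\otimes\OO\to\calS^\vee$ has matrix $y/u^\sigma$.

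The divisors listed after \eqref{eq:f} show that $H\otimes\OO\to f^*\calS^\vee$ vanishes along $B^\sigma$ and that its determinant has divisor $D+2B^\sigma$. Put $E_1=E(-\xi)=f^*\calS^\vee(-B^\sigma)$. We obtain an exact sequence
\begin{equation}\label{eq:E1}
0\to H\otimes\OO\to E_1\to\OO_D\to0 .
\end{equation}
At $p_j$, the kernel $t_j\subset H$ of the first map is the kernel of the rank $1$ symmetric matrix $y(p_j)$. The $p_j$ are distinct points of the conic $\{b=0\}$, so the lines $t_j$ are distinct. In particular, a nonzero element of $H$ has at most one zero as a section of $E_1$, and that zero is simple.

(1) Suppose that $E_1$ has a line subbundle of degree at least $2$. The quotient has degree at most $2$, so it has $h^0\leq1$. Then some nonzero element of $H$ lies in the subbundle and has at least two zeros, a contradiction.

(2) By (1) and $(*)$ we have $H^0(E_1)=H$. The conjugate statement follows by symmetry.

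(3) Let $\zeta\in\Pic C_\kbar$ have $H^0(\zeta)=0$. By \eqref{eq:E1}, $H^0(E_1\otimes\zeta)$ is the space of linear relations among the four tensors
\[
t_j\otimes\operatorname{ev}_{p_j}\in H\otimes H^0(K-\zeta)^\vee .
\]
Take $\zeta=\xi$. Then $h^0(K-\xi)=1$, and the $p_j$ are not zeros of the section. So the tensors span a plane, and $h^0(E)=2$.

By stability the two sections of $E$ are generically independent. So if a general section has a zero, then all sections have a common zero. The divisor of common zeros is defined over $F$, and it has degree $m\leq2$ by stability. It gives a rational map $W_\kbar\dashrightarrow\Sym^mC_\kbar$. This map is constant, because $\Sym^mC_\kbar$ injects into the Jacobian. So there is a common zero $p\in C(\kbar)$.

Now take $\zeta=\xi-p$, which is nontrivial of degree $0$. The four tensors are nonzero and span a plane in $H\otimes H^0(K-\zeta)^\vee$. So they give four distinct collinear points on the Segre quadric, and they lie on a line of one ruling. Since the $t_j$ are distinct, the functionals $\operatorname{ev}_{p_j}$ are proportional. Thus a section of $K-\zeta$ vanishes on $D$, and $K-\zeta=L$. This says that $\xi^\sigma=\OO(p)$, a contradiction.
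\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quadric}]
By Lemma~\ref{lem:E}(3), $H^0(E)$ is a $\beta$-twisted vector space of dimension $2$. So $X_F\simeq\PP(H^0(E))$. Over $k(X)$ the bundle $E$ is untwisted, and it has a tautological section, well defined up to a scalar. This section vanishes nowhere, so it gives an extension
\[
0\to\OO\to E\to\Lambda\to0 ,
\]
which is nonsplit by stability. Its class $e$ defines a rational map $X\dashrightarrow\PP(H^1(C,-\Lambda))$ over $k$.

Twist the extension by $-\xi$. The connecting map $H^0(K+\xi^\sigma)\to H^0(K+\xi)^\vee$ is the pairing defined by $e$. Its kernel $H^0(E(-\xi))$ has dimension $2$. So the rational map takes values in $\Fl$.

To prove that it is birational, let $\Omega\subset\kbar(X)$ be the field of definition over $\kbar$ of the point $e$. The extension is defined over $\Omega$; let $E_e$ be its middle term. By Lemma~\ref{lem:E}(2), the divisors $D$ and $D^\sigma$ are defined over $\Omega$. They determine $v$ and $v^\sigma$, so $\kbar(W)\subset\Omega$. Since $E$ is stable, $\Hom(E_e,E_\Omega)$ is a twisted vector space of dimension $1$ over $\Omega$. It carries the section of $E_e$ to an $\Omega$-point of $\PP(H^0(E))$. By construction this point is the generic point of $X_\kbar$. Hence $\Omega=\kbar(X)$, and $X$ is birational to the threefold $\Fl$.

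By (R1) and the Lang--Nishimura lemma, $\psi$ has an isotropic vector outside its radical. (If $\psi$ has rank $2$, apply the lemma to the conic of isotropic lines of its nondegenerate quotient.) So in suitable coordinates
\[
\psi=n_0n_1^\sigma+n_1n_0^\sigma+a'n_2n_2^\sigma,\qquad a'\in k.
\]
On the chart $n_0=1$, the equation $\psi=0$ can be solved for the trace of $n_1$. Hence $\Fl$ is $k$-rational.
\end{proof}

\section{Proofs of the rationality theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (R1)--(R3), and apply Proposition~\ref{prop:mmp}. In case (1), $\Delta$ has degree $3$ on the fibers because it is not hyperelliptic, and Proposition~\ref{prop:trigonal} applies. Case (3) is Proposition~\ref{prop:quadric}, and plane quintics are covered by Proposition~\ref{prop:quintic}.

Let $\Delta$ be a plane quartic, and write $\beta=\beta_Y+c$. If $c\neq0$, then $X$ is birational to a smooth quadric by Proposition~\ref{prop:quartic}. The quadric has a point by (R1) and the Lang--Nishimura lemma, so it is rational. If $c=0$, then $X$ is birational to $Y$. The class $\alpha$ is constant by Lemma~\ref{lem:alpha}, so it is zero, since $X$ is not exceptional. Then $Y\to\PP^1$ has a section and $Y$ is rational.

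Conversely, let $X$ be $k$-rational. Then (R1) holds by the Lang--Nishimura lemma, and (R3) holds by (P1)--(P3). The conic bundle $X_\kbar\to W_\kbar$ is standard, because $\Dt_\kbar$ is irreducible. By \cite[Theorem 4.1]{CKPZ}, a rational standard conic bundle over a complex rational surface satisfies (R2). This gives (R2) in characteristic $0$, by the Lefschetz principle. For $W=\PP^2$, geometric rationality forces $\deg\Delta\leq5$ by \cite[Th\'eor\`eme 4.9]{Bea77}, and this is (R2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus5}]
Let $X_\kbar$ be rational and $X(k)\neq\emptyset$. As above, (R2) holds and $P_\kbar$ is a Jacobian. In genus at least $5$, Proposition~\ref{prop:mmp} leads only to Proposition~\ref{prop:trigonal} or Proposition~\ref{prop:quintic}. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Part (1) is Proposition~\ref{prop:quartic}. For (2), if $X_\kbar$ is rational, then $P_\kbar$ is a Jacobian by (P1)--(P3), and Proposition~\ref{prop:quintic} applies.
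\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $q=x_0^2-x_1^2-x_2^2-x_3^2-x_4^2$. It is isotropic, with $\det q=1$ and $\cl(q)=(-1,-1)$. For a linear map $\varphi\colon\RR^2\otimes\RR^3\to\RR^5$, put $b(t,w)=q(\varphi(t\otimes w))$. Consider the condition
\[
b\bigl((t_0,t_1),(t_0,t_1,0)\bigr)>0\qquad\text{for all real }t\neq0 .
\]
It is open in $\varphi$, and it holds for $\varphi(t\otimes w)=(t_0w_0+t_1w_1,0,0,0,0)$.

Smoothness of the discriminant $\Delta$ of $b(\cdot,w)$ is a Zariski open condition on $\varphi$. To see that it is nonempty, take any complex $b$ with $\Delta$ smooth and $(0:0:1)\notin\Delta$. Write $b$ as a quadratic form in the six products $x_{ij}=t_iw_j$, and add $\mu(x_{00}x_{11}-x_{01}x_{10})$. The determinant is a polynomial of degree $4$ in $\mu$. At a root the form has rank at most $5$, so over $\C$ it is a pullback of $q$.

So some real $\varphi$ satisfies both conditions. The cover $\Dt$ is \'etale over $\Delta$, and it is geometrically connected because it is a complete intersection of three quadrics in $\PP^4$. Every real fiber of $Y\to\PP^1$ has a smooth real point. By Witt's theorem \cite[Satz 22]{Witt} there is a section, so $Y$ is $\RR$-rational. By Lemma~\ref{lem:gram}, $X_\varphi$ has the same discriminant cover and is birational to $\{q=0\}$, so it is also $\RR$-rational. The classes of the two generic fibers differ by $(-1,-1)\neq0$.
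\end{proof}

\section{Contextual remarks}\label{sec:context}

\subsection{The hypotheses of Theorem~\ref{thm:main}}
The exceptional conic bundles have to be excluded. The threefold of \cite[Theorem 1.4(1)]{FJSVV} satisfies (R1)--(R3) and is irrational, because its real locus is disconnected.

Condition (R1) does not follow from (R2) and (R3), even over $\PP^2$. Take $q$ positive definite in the proof of Theorem~\ref{thm:two}. Then $Y$ is still rational, so (R3) holds for the common discriminant cover, while $X_\varphi$ has no real point.

The bound on the genus in Corollary~\ref{cor:genus5} is sharp. The threefold $Z$ of Lemma~\ref{lem:model} has a discriminant of genus $4$ and is rational over $k'$. It fails (R3), by the case $d'=1$ of \eqref{eq:action}, so it is not $k$-rational. A general such $Z$ through a given rational point of $W\times\PP^2$ satisfies (R1).

\subsection{What is not decided here}
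Our methods do not say whether an exceptional conic bundle can be rational. In particular, they do not settle \cite[Example 1.6]{FJSVV}; see \cite{BP} for related quadric fibrations over real closed fields. If $\Delta$ is hyperelliptic and (R1) and (R2) hold, Proposition~\ref{prop:mmp} adds one further case, in which $\Delta$ is a bisection of a conic fibration of $W$. We have not treated that case.

\end{document}
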